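\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\UT}{\operatorname{UT}}
\numberwithin{equation}{section}

\title[On $k$-dependent groups modulo nilpotence]{On $k$-dependent groups. Chain conditions and connected components modulo nilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}

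\begin{document}

\begin{abstract}
We show that definable normal subgroups of a $k$-dependent group can be independent only inside nilpotent sections: the Baldwin--Saxl chain condition holds modulo nilpotence. We then describe how the connected components of such a group can depend on parameters. For every parameter set $A$, the group $G^{0}_\emptyset/G^{0}_A$ is pronilpotent, and $G^{00}_\emptyset/G^{00}_A$ is abelian-by-pronilpotent. The latter is pronilpotent if $G$ is amenable. In particular, a failure of absoluteness is always witnessed by a character. We also construct $2$-dependent groups in which these quotients have arbitrarily large nilpotency class.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A theory is \emph{$k$-dependent} if no formula cuts out all subsets of arbitrarily large $k$-dimensional boxes. The notion is due to Shelah (see \cite{Sh2, CPT}), and for $k=1$ it is dependence, or NIP. The standard algebraic examples that are $k$-dependent without being dependent are built from multilinear maps. Chernikov and Hempel suggest in \cite{CH3} that this reflects a general principle, by which a $k$-dependent structure should be multilinear over a dependent part. They leave the precise form of the principle open. As a test case they conjecture that every $k$-dependent pure field is dependent.

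The Composition Lemma of \cite{CH3}, extended by Chernikov and He \cite{CHe}, leads from multilinear structure to $k$-dependence. In this article we prove results in the opposite direction, for arbitrary groups and rings. We do not settle the conjecture on fields. What we show is that two basic theorems on dependent groups hold in all $k$-dependent groups, up to an error built from nilpotent groups.

In Section \ref{sec: chain} we consider chain conditions. By Baldwin and Saxl \cite{BS}, irredundant intersections of uniformly definable subgroups of a dependent group have bounded size. This fails in $2$-dependent groups, as the hyperplanes of a bilinear space show. Hempel \cite{Hempel} found a substitute for families of subgroups indexed by $k$-dimensional boxes. Our version concerns arbitrary families of normal subgroups, and it locates the failure.

\begin{theorem*}[Theorem \ref{thm: chain}]
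Let $(N_a:a\in P)$ be a definable family of normal subgroups of a group in a $k$-dependent theory. There are $m,c\in\mathbb N$ such that, among any $m$ members $N_1,\ldots,N_m$ of the family, there is some $N_i$ modulo which $\bigcap_{j\neq i}N_j$ is nilpotent of class at most $c$.
\end{theorem*}

\noindent Consequently, if the quotients $G/N_a$ have no non-trivial abelian normal subgroups, then the formula defining the family is dependent (Corollary \ref{cor: semiprime}). So for such families $k$-dependence collapses to dependence, as is conjectured for fields. The same holds for semiprime ideals in rings.

In Section \ref{sec: components} we turn to connected components. In a dependent theory they do not depend on parameters \cite{Sh1, Gis}. In a $k$-dependent theory they do, and the known substitute is \emph{relative absoluteness}. It was proved for $G^{00}$ by Shelah \cite{Sh2} when $k=2$ and by Chernikov and Hempel \cite{CH2} in general, and for $G^\infty$ in \cite{CH3}. These theorems express the component over a model together with $k-1$ tuples in generic position as an intersection of components over smaller sets. They do not say which compact groups $G^{00}_\emptyset/G^{00}_A$ can arise. Our main result restricts these groups, with no assumption on $A$.

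\begin{theorem*}[Theorem \ref{thm: main}]
Let $G$ be an $\emptyset$-type-definable group in a $k$-dependent theory, and let $A$ be a small set of parameters.
\begin{enumerate}
\item The group $G^0_\emptyset/G^0_A$ is pronilpotent.
\item The group $G^{00}_\emptyset/G^{00}_A$ is abelian-by-pronilpotent.
\item If $G$ is amenable as an abstract group, then $G^{00}_\emptyset/G^{00}_A$ is pronilpotent.
\end{enumerate}
\end{theorem*}

\noindent In \cite{CH3} absoluteness fails because parameters define new linear functionals. Something of this kind always happens: if $G^{00}_A\neq G^{00}_\emptyset$, then $G^{00}_\emptyset/G^{00}_A$ has a non-trivial character. In particular, $G^{00}$ is absolute whenever $G^{00}_\emptyset$ is perfect (Corollary \ref{cor: character}).

The proofs use commutators and products as Boolean gates, an idea going back to Maurer and Rhodes \cite{MR} and Barrington \cite{Bar}. Part (2) has an additional difficulty. A formula sees a homomorphism to a Lie group only up to a fixed error, while our circuits have unbounded depth. We use gates that correct their own errors, in the spirit of von Neumann \cite{vN}. They come from the contraction of commutators near the identity.

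One might expect the nilpotency class in these theorems to be bounded in terms of $k$. In Section \ref{sec: example} we show that it is not.

\begin{theorem*}[Theorem \ref{thm: example}]
For every prime $p$ and every $c\geq1$ there are a nilpotent group $G$ definable in a $2$-dependent theory and a parameter $a$ such that $G^\infty_\emptyset=G$ and $G/G^0_a$ maps onto the unitriangular group $\UT_{c+1}(\F_p)$.
\end{theorem*}

\noindent Thus every finite $p$-group is a section of some $G^0_\emptyset/G^0_a$ already for $k=2$, and ``pronilpotent'' cannot be replaced by any bound on the class.

\subsection*{Notation}
We work in a monster model $\C$ of a complete theory $T$, and write $[n]=\{1,\ldots,n\}$. Commutators are left-normed, with $[x,y]=x^{-1}x^y$, and $\gamma_j(H)$ is the $j$th term of the lower central series of $H$. The identity component of a compact group $K$ is $K^\circ$. A compact group is \emph{pronilpotent} if all of its Lie quotients are nilpotent.

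Given tuples $(x^t_i:t\in[k],i\in[d])$ and $I\in[d]^k$, put $x_I:=(x^1_{I_1},\ldots,x^k_{I_k})$. A formula $\psi(z;x^1,\ldots,x^k)$ \emph{shatters a $d$-box} if there are $x^t_i$ and $(z_S:S\subseteq[d]^k)$ such that $\models\psi(z_S;x_I)\iff I\in S$. So $T$ is $k$-dependent if for each $\psi$ there is $d\geq2$ such that $\psi$ shatters no $d$-box. For $J\in[d]^k$ put
\[
E_J:=\{(t,i)\in[k]\times[d]: i\neq J_t\}.
\]
This set has $k(d-1)$ elements. We will repeatedly use the following observation:
\begin{equation}\label{eq: meet}
\text{if } I\neq J,\text{ then some entry of } x_I \text{ is of the form } x^t_i\text{ with }(t,i)\in E_J.
\end{equation}

\section{A chain condition modulo nilpotence}\label{sec: chain}

Throughout Sections \ref{sec: chain} and \ref{sec: components}, $T$ is $k$-dependent and $G=G(\C)$ is an $\emptyset$-type-definable group.

\subsection{Normal subgroups}

\begin{defn}
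A \emph{definable family of normal subgroups} of $G$ is given by a formula $\theta(x,y)$ and a definable set $P$ such that $N_a:=\{g\in G:\ \models\theta(g,a)\}$ is a normal subgroup of $G$ for every $a\in P$.
\end{defn}

\begin{remark}\label{rem: compactness}
Suppose that a formula, possibly involving the group operations, holds of a parameter $a_0$ and all tuples from $G$. By compactness, it holds of $a_0$ and all tuples from some $\emptyset$-definable $G_1\supseteq G$ on which the relevant words are defined. The set of parameters $a$ with the latter property is $\emptyset$-definable. It contains all $\Aut(\C)$-conjugates of $a_0$, and each of its elements has the original property. In particular, a relatively definable normal subgroup and all of its $\Aut(\C)$-conjugates lie in a single definable family of normal subgroups.
\end{remark}

\begin{theorem}\label{thm: chain}
Let $(N_a:a\in P)$ be a definable family of normal subgroups of $G$. There are $m,c\in\mathbb N$ such that, for any finite list $N_1,\ldots,N_r$ of members of the family, we have
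\begin{equation}\label{eq: chain}
\gamma_{c+1}\Big(\bigcap_{j\neq i}N_j\Big)\subseteq N_i
\end{equation}
for all but at most $m-1$ indices $i\in[r]$.
\end{theorem}

\begin{proof}
Consider the formula
\begin{equation}\label{eq: psi}
\psi(z;x^1,\ldots,x^k):=\forall a\in P\ \Big(\bigwedge_{t\in[k]}\theta(x^t,a)\rightarrow\theta(z,a)\Big).
\end{equation}
Choose $d\geq2$ such that $\psi$ shatters no $d$-box, and put $m:=d^k$ and $c:=k(d-1)$.

Suppose that \eqref{eq: chain} fails for $m$ indices, and relabel the corresponding subgroups as $(N_J:J\in[d]^k)$. Put $M_J:=\bigcap_{I\neq J}N_I$, so $\gamma_{c+1}(M_J)\not\subseteq N_J$. As $|E_J|=c$, we can fix an ordering of $E_J$ and elements $u_J$ and $(y_J^{t,i}:(t,i)\in E_J)$ of $M_J$ such that
\[
\big[u_J,(y_J^{t,i})_{(t,i)\in E_J}\big]\notin N_J .
\]
Taking products in any order, define
\[
x^t_i:=\prod_{J:\,J_t\neq i}y_J^{t,i},\qquad
z_J:=\big[u_J,(x^t_i)_{(t,i)\in E_J}\big],\qquad
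z_S:=\prod_{J\notin S}z_J .
\]
Modulo $N_J$, the element $x^t_i$ is trivial if $i=J_t$, and is equal to $y^{t,i}_J$ otherwise. Hence the entries of $x_J$ lie in $N_J$, while $z_J\notin N_J$. Also $z_J\in M_J$.

Let $I\notin S$. Then $z_S\equiv z_I\not\equiv1$ modulo $N_I$, so $N_I$ witnesses $\neg\psi(z_S;x_I)$.

Let $I\in S$, and suppose that $N_a$ contains all entries of $x_I$. For every $J\notin S$, the commutator $z_J$ involves one of these entries by \eqref{eq: meet}. As $N_a$ is normal, $z_J\in N_a$. So $z_S\in N_a$, and $\psi(z_S;x_I)$ holds.

Thus $\psi$ shatters a $d$-box, a contradiction.
\end{proof}

\begin{cor}\label{cor: semiprime}
Assume in addition that no $G/N_a$ has a non-trivial abelian normal subgroup. Then the relation $x\in N_a$ on $G\times P$ is dependent.
\end{cor}

\begin{proof}
A nilpotent normal subgroup of $G/N_a$ is now trivial. So among any $m$ members of the family, one contains the intersection of the others. In particular, no $m$ points of $P$ are shattered by elements of $G$.
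\end{proof}

\subsection{Bounded subintersections}

The usual form of the Baldwin--Saxl lemma says that a finite intersection equals a subintersection of bounded size. Discarding subgroups one at a time by Theorem \ref{thm: chain} would pile up unboundedly many nilpotent layers. A minimax argument, similar to the one used for sample compression in \cite{MY}, shows that two layers suffice.

\begin{cor}
In the setting of Theorem \ref{thm: chain}, for any $N_1,\ldots,N_r$ in the family there is $X\subseteq[r]$ with $|X|\leq4m^2$ such that
\[
\gamma_{c+1}\Big(\gamma_{c+1}\Big(\bigcap_{i\in X}N_i\Big)\Big)\subseteq\bigcap_{j\in[r]}N_j .
\]
\end{cor}

\begin{proof}
Say that a tuple $(i_1,\ldots,i_n)$ from $[r]$ \emph{dominates} $j$ if $\gamma_{c+1}(\bigcap_lN_{i_l})\subseteq N_j$. By Theorem \ref{thm: chain}, in any list of $n+1$ indices at most $m-1$ entries are not dominated by the other $n$. So, by symmetry, if $i_1,\ldots,i_n,j$ are drawn independently from a probability measure $\nu$ on $[r]$, then
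\begin{equation}\label{eq: dominate}
\Pr\big((i_1,\ldots,i_n)\text{ does not dominate }j\big)\leq\frac{m-1}{n+1}.
\end{equation}
Take $n=2m$. By the minimax theorem, there is a probability measure $\pi$ on $[r]^{2m}$ such that every $j$ is dominated by a $\pi$-random tuple with probability at least $1/2$.

Let $\nu$ be the average of the marginals of $\pi$. By \eqref{eq: dominate} with $n=4m^2$, there is a set $X$ of size at most $4m^2$ such that the indices not dominated by $X$ have $\nu$-measure less than $1/(4m)$. Then $X$ dominates every entry of a $\pi$-random tuple with probability greater than $1/2$. Hence every $j$ is dominated by a tuple all of whose entries are dominated by $X$, as wanted.
\end{proof}

\subsection{Rings}

Part (2) below extends an observation of Simon on dependent rings (see \cite{dEH}).

\begin{prop}
Let $R$ be a ring definable in a $k$-dependent theory.
\begin{enumerate}
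\item For every definable family of two-sided ideals there are $m,c$ such that any $m$ members $\mathfrak a_1,\ldots,\mathfrak a_m$ satisfy $(\bigcap_{j\neq i}\mathfrak a_j)^{c+1}\subseteq\mathfrak a_i$ for some $i$. In particular, a definable family of semiprime ideals is dependent.
\item If $R$ is commutative and unital, then there is a finite bound on the size of a set of pairwise incomparable prime ideals of $R$, definable or not. In particular, $R$ is semilocal.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Repeat the proofs of Theorem \ref{thm: chain} and Corollary \ref{cor: semiprime}, with sums in place of products and ring products in place of commutators.

(2) Let $(\mathfrak p_J:J\in[d]^k)$ be pairwise incomparable primes, and choose $y_J\in\bigcap_{I\neq J}\mathfrak p_I$ outside $\mathfrak p_J$. Put
\[
x^t_i:=\sum_{J:\,J_t\neq i}y_J,\qquad z_J:=y_J\prod_{(t,i)\in E_J}x^t_i,\qquad z_S:=\sum_{J\notin S}z_J.
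\]
If $I\in S$, then $z_S$ lies in the ideal generated by $x_I$, by \eqref{eq: meet}. If $I\notin S$, then $\mathfrak p_I$ contains the entries of $x_I$ but not $z_S$. So the formula $z\in x^1R+\cdots+x^kR$ shatters a $d$-box, which bounds $d$.
\end{proof}

\section{Connected components in $k$-dependent groups}\label{sec: components}

\subsection{Preliminaries}

For a small set $A$, we let $G^0_A$ be the intersection of the relatively $A$-definable subgroups of finite index. We let $G^{00}_A$ and $G^\infty_A$ be the smallest subgroups of bounded index that are, respectively, $A$-type-definable and $A$-invariant. We use the following standard facts (see \cite{Pillay, Gis}). All three subgroups are normal. With the logic topology, $K_A:=G/G^{00}_A$ is a compact Hausdorff group, and $K_A^\circ=G^0_A/G^{00}_A$.

By a \emph{Lie quotient} of $G$ we mean a surjective homomorphism $\chi:G\to L$ to a compact Lie group that factors continuously through some $K_A$. Preimages of closed sets under $\chi$ are type-definable, and images of type-definable sets are closed. By compactness, if $F\subseteq O\subseteq L$ with $F$ closed and $O$ open, then some relatively definable set lies between $\chi^{-1}(F)$ and $\chi^{-1}(O)$. For $\sigma\in\Aut(\C)$, the map $\chi\circ\sigma^{-1}$ is again a Lie quotient, which we call a \emph{conjugate} of $\chi$.

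\begin{theorem}\label{thm: main}
Let $A$ be a small set, and put $Q:=G^{00}_\emptyset/G^{00}_A$.
\begin{enumerate}
\item The group $G^0_\emptyset/G^0_A$ is pronilpotent.
\item The group $Q\cap K_A^\circ$ is central in $K_A^\circ$, and $Q/(Q\cap K_A^\circ)$ is pronilpotent.
\item If $G$ is amenable as an abstract group, then $Q$ is pronilpotent.
\end{enumerate}
\end{theorem}

We treat finite, semisimple and toral sections in turn. In each case we start from the following lemma, which holds in any theory.

\begin{lemma}\label{lem: independent}
Let $N\leq C$ be type-definable normal subgroups of $G$ of bounded index. Assume either that $G^{00}_\emptyset\not\subseteq C$, or that $C$ is relatively definable and $G^0_\emptyset\not\subseteq C$. Then for every $m$ there are $\sigma_1,\ldots,\sigma_m\in\Aut(\C)$ such that
\[
\bigcap_{j\neq i}\sigma_j(N)\not\subseteq\sigma_i(C)\qquad\text{for all } i\in[m].
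\]
\end{lemma}

\begin{proof}
We first note that $C$ has unboundedly many $\Aut(\C)$-conjugates. Otherwise their intersection is invariant, type-definable and of bounded index, so it contains $G^{00}_\emptyset$. If $C$ is relatively definable, then by compactness a bounded set of conjugates is finite, and the intersection contains $G^0_\emptyset$.

Let $\bar a$ enumerate a small set over which $N$ and $C$ are defined. By the Erd\H{o}s--Rado theorem, there is an indiscernible sequence $(\bar a_i)$ of conjugates of $\bar a$ for which the corresponding groups $C_i$ are pairwise distinct. Put $\lambda:=[G:N]+\aleph_0$. We may assume that the sequence is indexed by a dense order without endpoints in which every interval has more than $2^\lambda$ points.

Suppose that $\bigcap_{j\in X}N_j\subseteq C_i$ for a finite set $X$ and some $i\notin X$. By indiscernibility, the same holds for all $i'$ in the cut of $i$ over $X$. This is impossible, since a subgroup of index at most $\lambda$ is contained in at most $2^\lambda$ subgroups. So any $m$ terms of the sequence are as required.
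\end{proof}

\subsection{Finite quotients}

\begin{prop}\label{prop: finite}
Let $N$ be a relatively definable normal subgroup of $G$ of finite index. Then $G^0_\emptyset$ centralizes every chief factor of $G/N$. In particular, its image in $G/N$ is nilpotent.
\end{prop}

\begin{proof}
Let $U/V$ be a chief factor of $G$ with $N\leq V$, and let $C$ be its centralizer in $G$. This is a union of cosets of $N$, so it is relatively definable. Suppose that $G^0_\emptyset\not\subseteq C$.

Let $m,c$ be given by Theorem \ref{thm: chain} for a definable family containing all conjugates of $N$ (Remark \ref{rem: compactness}). Take $\sigma_1,\ldots,\sigma_m$ as in Lemma \ref{lem: independent}. Write $N_i,U_i,V_i$ for the images of $N,U,V$ under $\sigma_i$, and put $M_i:=\bigcap_{j\neq i}N_j$.

The normal subgroup $M_i$ does not centralize $U_i/V_i$. As this is a chief factor, $[U_i,M_i]V_i=U_i$. Iterating, we get $U_i\subseteq\gamma_{c+1}(M_i)V_i$. Hence $\gamma_{c+1}(M_i)\not\subseteq N_i$ for every $i$, contradicting Theorem \ref{thm: chain}.
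\end{proof}

\subsection{Semisimple quotients}

Here the kernels are only type-definable, so we cannot quantify over them. Instead we quantify over a definable family of sets that are closed under two error-correcting operations.

For a unitary or orthogonal matrix $g$, let $|g|:=\|g-1\|$ in the operator norm. This quantity is invariant under conjugation and at most $2$. Since $|[g,h]|=\|(g-1)(h-1)-(h-1)(g-1)\|$, we have
\begin{equation}\label{eq: norms}
|gh|\leq|g|+|h|,\qquad |[g,h]|\leq2|g||h|,\qquad |[g,h]|\leq2\min(|g|,|h|).
\end{equation}

We will also use a classical fact about compact groups (see \cite{HM}).

\begin{fact}\label{fac: vdW}
A compact connected simple Lie group $H$ with trivial centre is simple as an abstract group. Hence, by Baire's theorem and compactness, if $X\neq\{1\}$ is a closed, symmetric, conjugation-invariant subset containing $1$, then $X^r=H$ for some $r$.
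\end{fact}

\begin{prop}\label{prop: semisimple}
Let $G\to L$ be a Lie quotient. Then $G^{00}_\emptyset$ acts trivially on the semisimple part of the Lie algebra of $L$.
\end{prop}

\begin{proof}
Suppose not. Then $G^{00}_\emptyset$ acts non-trivially on some minimal $L$-invariant semisimple ideal $\mathfrak s$. Let $\chi:G\to\Lambda\leq\Aut(\mathfrak s)$ be the resulting Lie quotient. We view $\Lambda$ as a group of orthogonal matrices using the Killing form.

The group $H:=\Lambda^\circ$ of inner automorphisms of $\mathfrak s$ is a product of simple groups with trivial centre, which $\Lambda$ permutes transitively. Its centralizer in $\Lambda$ is trivial. So every non-trivial closed normal subgroup of $\Lambda$ contains $H$.

Fix $s\in H$ with non-trivial projection to each simple factor. Apply Fact \ref{fac: vdW} in each factor to the set of commutators of pairs of conjugates of $s$. We get $r\geq1$ and $g_l^*,h_l^*\in H$ such that
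\[
s=\prod_{l=1}^r[s^{g^*_l},s^{h^*_l}].
\]
Define the following words in $u,v$ and auxiliary variables $\bar g=(g_l,h_l:l\in[r])$:
\begin{gather*}
\beta(u,v):=\prod_{l=1}^r[u^{g_l},v^{h_l}],\\
u\sqcap v:=\beta\big(\beta(u,v),\beta(u,v)\big),\qquad u\sqcup v:=\beta(uv,uv).
\end{gather*}
When they are evaluated in $H$ with $\bar g=\bar g^*$, we have
\begin{equation}\label{eq: gates}
s\sqcap s=s,\quad 1\sqcap v=v\sqcap1=1,\quad s\sqcup1=1\sqcup s=s,\quad 1\sqcup1=1 .
\end{equation}

Choose $\varepsilon>0$ with $32r^3\varepsilon\leq1$ and $2\varepsilon<|s|$. Choose a formula $\theta(x,y)$ and a parameter $a_0$ so that, writing $U_a:=\{g\in G:\ \models\theta(g,a)\}$, we have
\[
\{g:|\chi(g)|\leq\varepsilon\}\subseteq U_{a_0}\subseteq\{g:|\chi(g)|<2\varepsilon\}.
\]

\begin{claim}\label{cla: correct}
There is an $\emptyset$-definable set $P\ni a_0$ such that for all $a\in P$, all $u,v\in G$ and all $\bar g$ from $G$:
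\begin{enumerate}
\item[(a)] if $u\in U_a$ or $v\in U_a$, then $u\sqcap v\in U_a$;
\item[(b)] $1\in U_a$, and if $u,v\in U_a$, then $u\sqcup v\in U_a$.
\end{enumerate}
\end{claim}

\begin{proof}
By Remark \ref{rem: compactness}, it is enough to check this for $a=a_0$. Put $w:=\beta(u,v)$ in case (a) and $w:=uv$ in case (b). In both cases $|\chi(w)|\leq4r\varepsilon$ by \eqref{eq: norms}. Using \eqref{eq: norms} again,
\[
|\chi(\beta(w,w))|\leq2r(4r\varepsilon)^2\leq\varepsilon.\qedhere
\]
\end{proof}

Define $\psi$ by \eqref{eq: psi} using these $\theta$ and $P$, and let $d\geq2$ be arbitrary. Apply Lemma \ref{lem: independent} with $N=C=\ker\chi$. It gives conjugates $(\chi_J:J\in[d]^k)$ of $\chi$, with corresponding conjugates $a_J\in P$ of $a_0$, such that each $\chi_J\big(\bigcap_{I\neq J}\ker\chi_I\big)$ is non-trivial. This is a closed normal subgroup of $\Lambda$, so it contains $H$. Hence we can find elements of $G$ with any prescribed values in $H$ under the maps $\chi_J$.

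Choose $\bar g$ in $G$ with $\chi_J(\bar g)=\bar g^*$ for all $J$, and use it to evaluate $\sqcap$ and $\sqcup$ in $G$. Choose $x^t_i\in G$ such that $\chi_J(x^t_i)$ is $1$ if $i=J_t$, and is $s$ otherwise. Let $z_J$ be obtained by combining the elements $(x^t_i:(t,i)\in E_J)$ using $\sqcap$, in any order. Let $z_S$ be obtained by combining $(z_J:J\notin S)$ using $\sqcup$, with $z_S:=1$ if $S=[d]^k$.

By \eqref{eq: meet} and \eqref{eq: gates}, $\chi_I(z_J)$ is $s$ if $I=J$, and is $1$ otherwise. So if $I\notin S$, then $\chi_I(z_S)=s$, while $\chi_I$ is trivial on the entries of $x_I$. Thus $a_I$ witnesses $\neg\psi(z_S;x_I)$.

Now let $I\in S$, and suppose that $a\in P$ and $U_a$ contains the entries of $x_I$. By \eqref{eq: meet} and Claim \ref{cla: correct}(a), we have $z_J\in U_a$ for all $J\notin S$. By Claim \ref{cla: correct}(b), $z_S\in U_a$. So $\psi(z_S;x_I)$ holds.

Hence the single formula $\psi$ shatters a $d$-box for every $d$, contradicting $k$-dependence.
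\end{proof}

\subsection{Tori in amenable groups}

The error correction above used that $H$ is perfect. For tori we replace it by the following theorem of Kazhdan.

\begin{fact}\cite{Kazhdan}\label{fac: Kazhdan}
Let $\Gamma$ be an amenable discrete group and $0<\delta<1/200$. If a map $f:\Gamma\to\mathrm U(n)$ satisfies $\|f(xy)-f(x)f(y)\|\leq\delta$ for all $x,y$, then there is a homomorphism $\pi:\Gamma\to\mathrm U(n)$ with $\|f(x)-\pi(x)\|\leq2\delta$ for all $x$.
\end{fact}

\begin{prop}\label{prop: torus}
Assume that $G$ is amenable as an abstract group, and let $\chi:G\to L$ be a Lie quotient. Then $\chi(G^{00}_\emptyset)$ centralizes the torus $Z:=Z(L^\circ)^\circ$.
\end{prop}

\begin{proof}
Embed $L$ into $\mathrm U(n)$ and put $\varepsilon:=10^{-3}$. Cover $L$ by finitely many small balls, and approximate their preimages by relatively definable sets. This gives a relatively definable function $f_{a_0}:G\to\mathrm U(n)$, with finitely many values, such that $\|f_{a_0}(x)-\chi(x)\|\leq\varepsilon$ for all $x$. Varying the parameter, we obtain functions $f_a$ with values in the same finite set.

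By Remark \ref{rem: compactness}, there is an $\emptyset$-definable $P\ni a_0$ such that $\|f_a(xy)-f_a(x)f_a(y)\|\leq3\varepsilon$ for all $a\in P$ and $x,y\in G$. By Fact \ref{fac: Kazhdan}, each such $f_a$ is within $6\varepsilon$ of a homomorphism $\pi_a:G\to\mathrm U(n)$. Consider the formula
\[
\psi(z;x^1,\ldots,x^k):=\forall a\in P\ \Big(\bigwedge_{t\in[k]}|f_a(x^t)|\leq\tfrac1{10}\rightarrow|f_a(z)|\leq1\Big).
\]

Suppose that the proposition fails, and let $d\geq2$ be arbitrary. Apply Lemma \ref{lem: independent} with $N=\ker\chi$ and $C=\chi^{-1}(C_L(Z))$. We get conjugates $(\chi_J:J\in[d]^k)$ of $\chi$, with parameters $a_J\in P$, and elements $y_J\in M_J:=\bigcap_{I\neq J}\ker\chi_I$ such that $w_J:=\chi_J(y_J)$ does not centralize $Z$.

The element $w_J$ acts on $Z$ with finite order, hence semisimply on its Lie algebra. So the endomorphism $v\mapsto[v,w_J]$ of $Z$ maps its image $Z_J$ onto itself. The torus $Z_J$ is non-trivial, so it contains an element $v$ with eigenvalue $-1$, and then $|v|=2$. Also $Z_J\subseteq\chi_J(M_J)$, as the latter is normal in $L$.

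Put $x^t_i:=\prod_{J:\,J_t\neq i}y_J$ and $c:=k(d-1)$. Choose $R$ with $d^k2^{1-R}\leq1/8$, and put $R_l:=2^{c-l}R$ for $l\in[c]$. Given $J$, enumerate $(x^t_i:(t,i)\in E_J)$ as $\xi_1,\ldots,\xi_c$, and let
\[
z_J:=[u_J,\underbrace{\xi_1,\ldots,\xi_1}_{R_1},\ldots,\underbrace{\xi_c,\ldots,\xi_c}_{R_c}].
\]
As $\chi_J(\xi_l)=w_J$ for all $l$, we can choose $u_J\in M_J$ so that $|\chi_J(z_J)|=2$. Put $z_S:=\prod_{J\notin S}z_J$.

If $I\notin S$, then $\chi_I$ is trivial on the entries of $x_I$, and $\chi_I(z_S)=\chi_I(z_I)$. So $a_I$ witnesses $\neg\psi(z_S;x_I)$.

Let $I\in S$, and suppose that $a\in P$ satisfies the premise of $\psi(z_S;x_I)$. Fix $J\notin S$. By \eqref{eq: meet}, we have $|\pi_a(\xi_l)|\leq1/8$ for some $l$. By \eqref{eq: norms}, each commutation with $\xi_l$ multiplies $|\pi_a(\cdot)|$ by at most $1/4$, and each later commutation multiplies it by at most $2$. Since $R_{l+1}+\cdots+R_c<R_l$, we get
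\[
|\pi_a(z_J)|\leq2\cdot4^{-R_l}\cdot2^{R_l}\leq2^{1-R}.
\]
Hence $|\pi_a(z_S)|\leq1/8$, and so $|f_a(z_S)|\leq1$. Thus $\psi(z_S;x_I)$ holds.

So $\psi$ shatters a $d$-box for every $d$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

Part (1) is immediate from Proposition \ref{prop: finite}.

For (2), note that $Q/(Q\cap K_A^\circ)$ is a closed subgroup of $G^0_\emptyset/G^0_A$, so it is pronilpotent by (1). Let $q\in Q\cap K_A^\circ$, and let $L$ be a Lie quotient of $K_A$. The image of $q$ lies in $L^\circ$, so it acts trivially on the centre of the Lie algebra of $L$. It acts trivially on the semisimple part by Proposition \ref{prop: semisimple}. Hence it is central in $L^\circ$. As $K_A$ is the inverse limit of its Lie quotients, $q$ is central in $K_A^\circ$.

For (3), let $\bar Q$ be the image of $Q$ in a Lie quotient $L$ of $K_A$. By Propositions \ref{prop: semisimple} and \ref{prop: torus}, $\bar Q$ centralizes $L^\circ$, so $\bar Q\cap L^\circ$ is central in $\bar Q$. The quotient $\bar Q/(\bar Q\cap L^\circ)$ is nilpotent by Proposition \ref{prop: finite}. Hence $\bar Q$ is nilpotent, and $Q$ is pronilpotent. \qed

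\begin{cor}\label{cor: character}
If $G^{00}_A\neq G^{00}_\emptyset$, then there is a non-trivial continuous homomorphism $G^{00}_\emptyset/G^{00}_A\to\mathbb R/\mathbb Z$. In particular, if $G^{00}_\emptyset$ is perfect, then $G^{00}_A=G^{00}_\emptyset$ for every small set $A$.
\end{cor}

\begin{proof}
By Theorem \ref{thm: main}(2), the non-trivial compact group $Q$ either is abelian or has a non-trivial finite nilpotent quotient.
\end{proof}

\begin{remark}
If $G$ is definable and definably amenable, then $G^\infty_A=G^{00}_A$ (see \cite{KP, HKP}). So for such groups Theorem \ref{thm: main} and Corollary \ref{cor: character} also describe $G^\infty$. For example, if $G$ is a solvable definable group, then $G^\infty_\emptyset/G^\infty_A$ is pronilpotent.
\end{remark}

\section{Example: multilinear forms evaluated at generic points}\label{sec: example}

We now construct $2$-dependent groups whose connected components depend on parameters through nilpotent groups of large class. The construction uses the principle that forms of high rank behave like independent variables, as in the work of Erman, Sam and Snowden \cite{ESS}.

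\subsection{The structure}

Fix a prime $p$ and $c\geq1$. Let $V_1,\ldots,V_c$ be $\F_p$-vector spaces with fixed countably infinite bases. For $\emptyset\neq S\subseteq[c]$, put $R_S:=\bigotimes_{i\in S}V_i$. For disjoint $S,S'$, the tensor product gives a multiplication $R_S\times R_{S'}\to R_{S\cup S'}$.

A \emph{point} is a tuple $a=(a_1,\ldots,a_c)\in\prod_iV_i^*$. Each $r\in R_S$ has a value $r(a)\in\F_p$, and evaluation at $a$ is additive and multiplicative. Fix a countable set $P$ of points such that:
\begin{enumerate}
\item[(P1)] any prescription of the values of $a_1,\ldots,a_c$ on finitely many basis vectors is satisfied by infinitely many $a\in P$;
\item[(P2)] for each $i$, the family $(a_i:a\in P)$ is linearly independent.
\end{enumerate}
A sequence of independent uniformly random points almost surely has these properties.

Let $\M$ be the structure with sorts $R_S$, $P$ and $\F_p$. It carries addition on each $R_S$, the multiplications, the evaluation maps, and constants for the elements of $\F_p$. In this section $\C$ is a monster model of its theory.

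For $|S|\geq2$, the \emph{rank} (that is, the partition rank) of $r\in R_S$ is the least number of products $uv$, with $u\in R_{S'}$, $v\in R_{S\setminus S'}$ and $\emptyset\neq S'\subsetneq S$, whose sum is $r$. It is $\infty$ if there is no such expression. For $|S|=1$, the rank of $0$ is $0$, and all other elements have rank $\infty$. Having rank at most $m$ is a first-order property. Let $D_S\leq R_S(\C)$ be the subspace of elements of finite rank.

\begin{defn}
A family of elements of the sorts $R_S(\C)$ is \emph{free} if, for every $S$, its members of sort $R_S$ are linearly independent modulo $D_S$.
\end{defn}

Let $\omega:=e^{2\pi i/p}$. The \emph{bias} of $r\in R_S(\M)$ is the average of $\omega^{r(a)}$ over a uniformly random point $a$.

\begin{fact}\cite{BL, Janzer, Mil}\label{fac: bias}
For every $\varepsilon>0$ there is $m=m(p,c,\varepsilon)$ such that every $r\in R_S(\M)$ of rank greater than $m$ has bias at most $\varepsilon$.
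\end{fact}

\begin{lemma}\label{lem: rich}
Let $\bar g=(g_1,\ldots,g_n)$ be a free family in $\C$.
\begin{enumerate}
\item For all $\lambda\in\F_p^n$ there are infinitely many $a\in P(\C)$ with $g_l(a)=\lambda_l$ for all $l$.
\item For all $S$, all distinct $a^1,\ldots,a^q\in P(\C)$ and all $\lambda\in\F_p^q$, there is $h\in R_S(\C)$ such that $\bar g,h$ is free and $h(a^j)=\lambda_j$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It is enough to find $m$ such that the conclusion holds in $\M$ whenever all non-trivial linear combinations of $g_l$'s of the same sort have rank greater than $m$.

Let $0\neq\xi\in\F_p^n$, and write the function $\sum_l\xi_lg_l$ as $\sum_Sf_S$ with $f_S\in R_S$. Choose $S$ maximal under inclusion with $f_S\neq0$, and fix the coordinates $a_i$ with $i\notin S$. Each of the other terms omits one of the variables $(a_i:i\in S)$. Applying the Cauchy--Schwarz inequality once for each of these variables, we get
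\[
\Big|\mathbb E_a\,\omega^{\sum_l\xi_lg_l(a)}\Big|^{2^{|S|}}\leq\operatorname{bias}(f_S).
\]
By Fact \ref{fac: bias}, for large $m$ all of these averages have absolute value less than $p^{-n}$. By Fourier inversion on $\F_p^n$, every $\lambda$ is then attained at some point. Only finitely many basis vectors occur in $\bar g$, so (P1) gives infinitely many such points in $P$.

(2) By saturation, it is enough to show the following in $\M$, for every $m$ and arbitrary $\bar g$. There is $h$ with the prescribed values such that $h+g$ has rank greater than $m$ for every linear combination $g$ of the $g_l$'s of sort $R_S$.

By (P2), there are $v_{i,j}\in V_i$ on which $a^{j'}_i$ takes the value $1$ if $j'=j$, and $0$ otherwise. Then $h_0:=\sum_j\lambda_j\bigotimes_{i\in S}v_{i,j}$ has the prescribed values. For $i\in S$, choose an infinite-dimensional subspace $W_i\leq V_i$ annihilated by all $a_i^j$, together with a projection $V_i\to W_i$ killing all basis vectors that occur in $\bar g$ or $h_0$.

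There is $h_1\in\bigotimes_{i\in S}W_i$ of rank greater than $m$. This is clear if $|S|=1$. Otherwise it follows by counting: in dimension $N$ there are $p^{N^{|S|}}$ tensors, of which only $p^{O(mN^{|S|-1})}$ have rank at most $m$. Put $h:=h_0+h_1$. Every $h+g$ as above projects to $h_1$, and projections do not increase the rank.
\end{proof}

\subsection{Types and $2$-dependence}

By a \emph{polynomial} of sort $R_S$ in a family $\bar g$, we mean a linear combination of products of members of $\bar g$ whose sorts partition $S$.

\begin{lemma}\label{lem: types}
\begin{enumerate}
\item For any free family $\bar g$ and any $r\in R_S(\C)$, one can add finitely many elements to $\bar g$, keeping it free, so that $r$ becomes a polynomial in it.
\item Let $\bar g$ be a finite free family and $\bar a$ a finite tuple of distinct elements of $P(\C)$. Then the type of $\bar g\bar a$ is determined by the sorts of the $g_l$ and the values $g_l(a^j)$.
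\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $|S|$. If $\bar g,r$ is free, we add $r$. Otherwise $r$ is a linear combination of members of $\bar g$ plus a finite sum of products. We apply the inductive hypothesis to the factors of these products, one at a time.

(2) A formally non-zero polynomial has degree at most one in each variable, so it takes a non-zero value at some $\lambda\in\F_p^n$. By Lemma \ref{lem: rich}(1), its value at $\bar g$ is a non-zero element of $\C$. Hence two tuples with the same data generate isomorphic substructures.

These isomorphisms have the back-and-forth property. A new element of $P(\C)$ is matched using Lemma \ref{lem: rich}(1). A new element of $R_S(\C)$ is matched by extending the free family as in (1), and then applying Lemma \ref{lem: rich}(2) to each added member.
\end{proof}

\begin{prop}\label{prop: 2-dep}
The theory of $\M$ is $2$-dependent.
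\end{prop}

\begin{proof}
Fix a maximal free family $B$ in $\C$. By Lemma \ref{lem: types}(1), for each finite tuple $u$ we can choose a finite list of elements of $B\cup P(\C)$, its \emph{support}, from which $u$ is obtained by a tuple of terms. We call this tuple of terms, together with the sorts of the list, the \emph{shape} of $u$. There are countably many shapes.

Let $\tau(u,v)$ record all equalities and all evaluations among the elements of the supports of $u$ and $v$. For fixed shapes of $u$ and $v$, it takes finitely many values. By Lemma \ref{lem: types}(2), the type of a triple $(x,y,z)$ is determined by the three shapes together with $\tau(x,y)$, $\tau(x,z)$ and $\tau(y,z)$.

Suppose that $\varphi(x;y,z)$ is not $2$-dependent. By compactness, there are sequences $(y_i)$ and $(z_j)$ of length $\aleph_1$ such that every set of pairs $(i,j)$ is cut out by some $x$. Pass to countably infinite subsequences of constant shape, indexed by $\mathbb N$.

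For $x$ of a fixed shape, the subset of $[n]^2$ cut out by $x$ is determined by the $2n$ values $\tau(x,y_i)$ and $\tau(x,z_j)$. So at most $2^{O(n)}$ of the $2^{n^2}$ subsets arise in this way. Hence a uniformly random subset of $\mathbb N^2$ is almost surely not cut out by any $x$ of that shape. As there are only countably many shapes, this is a contradiction.
\end{proof}

\subsection{The group}

Let $G$ be the group of upper unitriangular $(c+1)\times(c+1)$ matrices whose $(i,j)$-entry, for $i<j$, lies in $R_{\{i,\ldots,j-1\}}$. Matrix multiplication only involves products of elements of disjoint sorts, so $G$ is an $\emptyset$-definable nilpotent group. Evaluating the entries at $a\in P(\C)$ gives an $a$-definable homomorphism $e_a:G\to\UT_{c+1}(\F_p)$.

\begin{theorem}\label{thm: example}
The group $G$ is definable in a $2$-dependent theory, and $G^\infty_\emptyset=G$. For any distinct $a^1,\ldots,a^q\in P(\C)$, the homomorphism
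\[
(e_{a^1},\ldots,e_{a^q}):G\to\UT_{c+1}(\F_p)^q
\]
is surjective. In particular, $G^0_\emptyset/G^0_a$ maps onto a group of class $c$, and the class in Theorem \ref{thm: chain} cannot be bounded in terms of $k$ alone.
\end{theorem}

\begin{proof}
The theory is $2$-dependent by Proposition \ref{prop: 2-dep}, and surjectivity follows from Lemma \ref{lem: rich}(2). It remains to show that $G^\infty_\emptyset=G$.

Call a tuple of elements of $G$ free if their entries above the diagonal form a free family. Modulo the subspaces $D_S$, multiplication in $G$ is entrywise addition. By Lemma \ref{lem: rich}(2), the spaces $R_S(\C)/D_S$ are infinite-dimensional. So every element of $G$ is a product of two free elements.

Let $u\in G$ be free, and choose $h$ so that $(h,u)$ is free. Then $(h,hu)$ is free, and it extends to an infinite free sequence in $G$. This sequence is indiscernible by Lemma \ref{lem: types}(2). So $h$ and $hu$ lie in the same coset of every invariant subgroup of bounded index, and $u\in G^\infty_\emptyset$.
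\end{proof}

\section{Discussion}

Amenability enters the proof of Theorem \ref{thm: main}(3) only through Fact \ref{fac: Kazhdan}. We do not know whether it is needed.

\begin{problem}
Is $G^{00}_\emptyset/G^{00}_A$ pronilpotent for every group in a $k$-dependent theory? For example, can it map onto $\mathrm O(2)$?
\end{problem}

For groups that are not definably amenable, our results say nothing about the difference between $G^{00}$ and $G^\infty$.

\begin{problem}
Let $G$ be definable in a $k$-dependent theory, and assume that $G^\infty_A\neq G^\infty_\emptyset$. Must $G^\infty_\emptyset/G^\infty_A$ have a non-trivial abelian quotient?
\end{problem}

Finally, our arguments need a supply of normal subgroups or ideals. A field has no non-trivial ideals, and the conjecture of Chernikov and Hempel that $k$-dependent fields are dependent is not decided by these methods.

\end{document}
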